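\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Almost intertwiners and the stability of ergodic commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A13 (Primary) 47A55, 46L05 (Secondary)}
\keywords{Almost $q$-commuting unitaries, noncommutative tori, stability, infinite ampliation}

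\begin{abstract}
Gerhold and Shalit proved that, for an ergodic antisymmetric matrix $\Theta$, the infinite ampliation of an almost $\Theta$-commuting unitary tuple is close in norm to a $\Theta$-commuting tuple. We give a short proof that uses only elementary operator norm estimates. A single explicit isometry almost embeds any almost $\Theta$-commuting tuple into a multiple of any other. Since the two tuples can be interchanged, a Schr\"oder--Bernstein argument shows that their infinite ampliations are almost unitarily equivalent, and it remains to let one of them satisfy the relations exactly. No dilation theorems, completely positive maps or matrix ranges are needed, and neither is Voiculescu's theorem. The method also removes a square root from the estimate of Gerhold and Shalit, which gives the optimal exponent for the golden rotation.
\end{abstract}

\maketitle

\section{Introduction}

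\subsection{Background}

Each system of operator equations comes with a stability problem:

\vskip 5pt
\begin{center}
{\em If some operators satisfy the equations up to a small error,\\ can the error be removed by a small perturbation?}
\end{center}
\vskip 5pt

For the equation $uv=vu$ in unitary matrices, with errors measured in the operator norm, Voiculescu found that it cannot \cite{Voi83}. The answer changes when the perturbation is given more room. Lin proved that two almost commuting unitaries can be corrected once they are repeated infinitely many times \cite{Lin95,Lin98}; for longer tuples see \cite{Lin24}. Recently Lubotzky and Salomon showed that for pairs of unitary matrices it is enough to increase the dimension by a vanishing proportion \cite{LS26}.

The twisted equation $vu=quv$ and its analogues in several variables were studied, under additional hypotheses on the ambient C*-algebra, by Hua and Lin \cite{HL15} and by Hua and Wang \cite{HW21}. Gerhold and Shalit \cite{GS24} established stability after infinite ampliation for all twisted relations that are ergodic, which for two unitaries means that $q$ is not a root of unity. For pairs of matrices, the complementary case of a root of unity is treated by Herrera \cite{Her26}.

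\subsection{Objective}

The purpose of this note is to give an elementary proof of the theorem of Gerhold and Shalit.

Throughout, $\Theta=(\theta_{k,\ell})$ is a real antisymmetric $d\times d$ matrix, $q_{k,\ell}=e^{i\theta_{k,\ell}}$ and $Q=(q_{k,\ell})$. A tuple of unitaries $U=(U_1,\ldots,U_d)$ is {\em $\delta$-almost $\Theta$-commuting} if
\begin{equation}\label{eq:almost}
\|U_\ell U_k-q_{k,\ell}U_kU_\ell\|\leq\delta, \qquad k,\ell=1,\ldots,d,
\end{equation}
and it is {\em $\Theta$-commuting} if this holds with $\delta=0$. The matrix $\Theta$ is {\em ergodic} when the subgroup of $\bT^d$ generated by the columns of $Q$ is dense. The norm of a tuple is the largest norm of its entries.

\begin{maintheorem}[Theorem \ref{thm:main} below; {\cite[Theorem 4.9]{GS24}}]
Suppose that $\Theta$ is ergodic and that $\eps>0$. Then there is $\delta>0$ with the following property. Whenever $U$ is a $\delta$-almost $\Theta$-commuting unitary tuple on a Hilbert space $\cH$, some $\Theta$-commuting unitary tuple $V_\Theta$ on $\cH\otimes\ell^2$ satisfies
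\[
\|U\otimes\id_{\ell^2}-V_\Theta\|<\eps.
\]
\end{maintheorem}

The proof in \cite{GS24}, which is the only earlier one that we know of, manufactures $V_\Theta$ from $U$. It applies $d-1$ successive dilations, each correcting the relations of one generator, and then reverses each of them by a second construction. The resulting estimates are combined by means of a theorem on matrix ranges, and are converted into a norm estimate with the help of the theorems of Arveson, Stinespring and Voiculescu.

We prove a uniqueness statement instead: {\em any two} almost $\Theta$-commuting tuples on the same space have almost unitarily equivalent ampliations (Theorem \ref{thm:unique}). This simplifies matters in three ways. No relation has to be corrected, since a fixed tuple of weighted shifts can be taken as the second tuple. Nothing has to be reversed, since the hypothesis is symmetric in the two tuples. Finally, the tuples are compared through an actual isometry, so the passage to a unitary is only a rearrangement of direct summands. The whole proof consists of Lemmas \ref{lem:swindle}, \ref{lem:embed} and \ref{lem:rotate}, which are put together in Section \ref{subsec:main}. It quotes no outside result, and $\cH$ need not be separable.

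Each of the lemmas has its antecedents. Lemma \ref{lem:swindle} is Pe\l czy\'nski's decomposition method \cite{Pel60}, or the Eilenberg swindle, with error terms. It takes the place of \cite[Theorem 2.1]{GS24} and \cite[Theorem 2.6]{GPSS21}, whose proofs also start from an almost diagonal block matrix. Lemma \ref{lem:embed} adapts the classical combination of F\o lner sets and Fell's absorption principle \cite[Sections 2.5--2.6]{BO08}. Averages over an interval are used in \cite[Lemma 3.1]{GS24}, and related averaging arguments for approximate representations appear in \cite{DOT,GH}. Lemma \ref{lem:rotate} is the argument of \cite[Proposition 4.6]{GS24}, stopped before matrix ranges enter. For exactly $\Theta$-commuting tuples, the uniqueness statement is a known consequence of Slawny's uniqueness theorem \cite{Sla72} and Voiculescu's theorem.

\subsection{Almost containment and almost equivalence of tuples}

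The following notation keeps track of the errors.

\begin{definition}
Let $A\in B(\cH)^d$, $B\in B(\cK)^d$ and $r\geq0$. We write $A\lesssim_r B$ if there is an isometry $J\colon\cH\to\cK$ with
\[
\|B_jJ-JA_j\|\leq r,\qquad j=1,\ldots,d.
\]
If $J$ can be chosen unitary we write $A\approx_r B$. Unitary equivalence, which is the relation $\approx_0$, is denoted by $\cong$.
\end{definition}

Thus $A\approx_r B$ means that $A$ lies within $r$ of a unitary conjugate of $B$, and this relation is symmetric. For both $\lesssim$ and $\approx$, errors add under composition, and a common error bound is preserved by direct sums. We put $A^\infty=A\otimes\id_{\ell^2}\cong A\oplus A\oplus\cdots$, so that
\[
(A^\infty)^\infty\cong A^\infty\cong A^\infty\oplus A^\infty .
\]
For $\lambda\in\bT^d$, the tuple $\lambda A=(\lambda_1A_1,\ldots,\lambda_dA_d)$ is called a {\em rotation} of $A$.

\section{Mutual almost containment implies almost equivalence}

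\begin{lemma}\label{lem:swindle}
If $U$ and $V$ are unitary tuples with $U\lesssim_r V^\infty$ and $V\lesssim_r U^\infty$, then $U^\infty\approx_{8r}V^\infty$.
\end{lemma}

\begin{proof}
Put $A=U^\infty$ and $B=V^\infty$. Then $A\lesssim_r B^\infty\cong B$; let $J$ be an isometry that implements $A\lesssim_r B$. Since $A_j$ and $B_j$ are unitary, the operator
\[
J^*B_j-A_jJ^*=A_j(JA_j-B_jJ)^*B_j
\]
also has norm at most $r$. Let $P=1-JJ^*$, and let $C$ be the compression of $B$ to the range of $P$. The identity
\[
B_j-(JA_jJ^*+PB_jP)=(B_jJ-JA_j)J^*+J(J^*B_j-A_jJ^*)P
\]
shows that $B\approx_{2r}A\oplus C$. As $A\cong A\oplus A$, we get
\[
B\approx_{2r}A\oplus C\cong A\oplus(A\oplus C)\approx_{2r}A\oplus B.
\]
Hence $B\approx_{4r}A\oplus B$. By symmetry $A\approx_{4r}A\oplus B$, and so $A\approx_{8r}B$.
\end{proof}

\section{Embedding one almost $\Theta$-commuting tuple in copies of another}

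\subsection{The basic isometry}

The first step does not involve ergodicity. It rests on the observation that when $V$ acts from the left and $U^*$ acts from the right, the phases $q_{k,\ell}$ cancel.

\begin{lemma}\label{lem:embed}
Let $U$ and $V$ be $\delta$-almost $\Theta$-commuting unitary tuples on $\cH$, and let $N\geq1$ be an integer. Then there is a finite family $\Lambda$ of points of $\bT^d$ such that
\[
U\lesssim_r\bigoplus_{\lambda\in\Lambda}\lambda V,\qquad\text{where } r=\frac{2}{\sqrt N}+2dN\delta .
\]
\end{lemma}

\begin{proof}
Define linear isometries $T_1,\ldots,T_d$ of $B(\cH)$ by $T_jX=V_jXU_j^*$. We have
\[
T_\ell T_kX=(V_\ell V_k)X(U_\ell U_k)^*
\quad\text{and}\quad
T_kT_\ell X=(q_{k,\ell}V_kV_\ell)X(q_{k,\ell}U_kU_\ell)^*,
\]
so \eqref{eq:almost} gives $\|T_\ell T_k-T_kT_\ell\|\leq2\delta$. For $n$ in the cube $F=\{0,\ldots,N-1\}^d$, consider the unitary
\[
X_n=T_1^{n_1}\cdots T_d^{n_d}(1).
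\]
Let $\sigma_j$ be the permutation of $F$ that adds $1$ modulo $N$ to the $j$th coordinate. Moving $T_j$ past $n_1+\cdots+n_{j-1}$ factors, at a cost of at most $2\delta$ each, we obtain
\begin{equation}\label{eq:step}
\|T_jX_n-X_{\sigma_jn}\|\leq2(d-1)(N-1)\delta\qquad\text{if } n_j\neq N-1.
\end{equation}
The remaining points $n$ make up a fraction $1/N$ of the cube, and for them the left hand side is at most $2$.

Define unitaries $S_j$ on $\ell^2(F)$ and an isometry $J\colon\cH\to\cH\otimes\ell^2(F)$ by
\[
S_je_n=e_{\sigma_jn},\qquad Jh=N^{-d/2}\sum_{n\in F}X_nh\otimes e_n .
\]
For a unit vector $h\in\cH$,
\begin{equation}\label{eq:defect}
(V_j\otimes S_j)JU_j^*h-Jh=N^{-d/2}\sum_{n\in F}(T_jX_n-X_{\sigma_jn})h\otimes e_{\sigma_jn}.
\end{equation}
The summands are orthogonal, so the squared norm of this vector is at most $(2dN\delta)^2+4/N\leq r^2$. Since $U_j$ is unitary, it follows that $\|(V_j\otimes S_j)J-JU_j\|\leq r$.

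Finally, $S_1,\ldots,S_d$ are commuting unitary matrices. In an orthonormal basis of joint eigenvectors, the tuple $(V_j\otimes S_j)_{j=1}^d$ becomes $\bigoplus_{\lambda\in\Lambda}\lambda V$, where $\Lambda$ lists the joint eigenvalues.
\end{proof}

\subsection{Removing the rotations}

Let $\bS(M)\subseteq\bT^d$ be the set of products of at most $M$ factors, each of which is a column of $Q$ or the inverse of one, and put
\[
\rho(M)=\max_{\lambda\in\bT^d}\ \min_{\mu\in\bS(M)}\|\lambda-\mu\|_\infty .
\]
If $\Theta$ is ergodic then $\rho(M)\to0$ as $M\to\infty$. Indeed, for each $\eta>0$ the open $\eta$-neighborhoods of the sets $\bS(M)$ form an increasing cover of the compact space $\bT^d$.

\begin{lemma}\label{lem:rotate}
If $V$ is a $\delta$-almost $\Theta$-commuting unitary tuple, then $\lambda V\approx_{\rho(M)+M\delta}V$ for all $\lambda\in\bT^d$ and all integers $M\geq0$.
\end{lemma}

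\begin{proof}
Let $g_\ell=(q_{1,\ell},\ldots,q_{d,\ell})$ be the $\ell$th column of $Q$. Inequality \eqref{eq:almost} says precisely that the unitary $J=V_\ell$ implements $V\approx_\delta g_\ell V$. Rotating both sides, we see that $\mu V\approx_\delta\mu g_\ell^{\pm1}V$ for every $\mu\in\bT^d$. By induction, $V\approx_{M\delta}\mu V$ for every $\mu\in\bS(M)$. Now choose $\mu\in\bS(M)$ with $\|\lambda V-\mu V\|\leq\rho(M)$.
\end{proof}

\section{Comparing almost $\Theta$-commuting tuples with weighted shifts}

\subsection{The main result}\label{subsec:main}

The three lemmas combine into an estimate that holds for every $\Theta$.

\begin{theorem}\label{thm:unique}
Let $U$ and $V$ be $\delta$-almost $\Theta$-commuting unitary tuples on the same Hilbert space. Then, for all integers $N\geq1$ and $M\geq 0$,
\[
U^\infty\approx_{8r}V^\infty,\qquad\text{where } r=\frac{2}{\sqrt N}+2dN\delta+\rho(M)+M\delta .
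\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:embed}, and then apply Lemma \ref{lem:rotate} to each summand $\lambda V$. This gives $U\lesssim_r V\oplus\cdots\oplus V\lesssim_0 V^\infty$. Interchanging $U$ and $V$ gives $V\lesssim_rU^\infty$, and Lemma \ref{lem:swindle} applies.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $\Theta$ is ergodic and that $\eps>0$. Then there is $\delta>0$ with the following property. Whenever $U$ is a $\delta$-almost $\Theta$-commuting unitary tuple on a Hilbert space $\cH$, some $\Theta$-commuting unitary tuple $V_\Theta$ on $\cH\otimes\ell^2$ satisfies
\[
\|U\otimes\id_{\ell^2}-V_\Theta\|<\eps.
\]
\end{theorem}

\begin{proof}
By ergodicity we can fix $N$ with $2/\sqrt N+\rho(N)<\eps/16$. Take $M=N$ and choose $\delta>0$ with $(2d+1)N\delta<\eps/16$. The number $r$ in Theorem \ref{thm:unique} then satisfies $8r<\eps$.

Let $L$ be the usual tuple of weighted shifts on $\ell^2(\bZ^d)$,
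\[
L_\ell e_n=\Bigl(\prod_{k<\ell}q_{k,\ell}^{\,n_k}\Bigr)e_{(n_1,\ldots,n_\ell+1,\ldots,n_d)} .
\]
These unitaries satisfy $L_\ell L_k=q_{k,\ell}L_kL_\ell$ for $k<\ell$, so $L$ is $\Theta$-commuting. Theorem \ref{thm:unique}, applied to the tuples $U\otimes\id$ and $\id\otimes L$ on $\cH\otimes\ell^2(\bZ^d)$, yields
\[
U\otimes\id_{\ell^2}\cong(U\otimes\id)^\infty\approx_{8r}(\id\otimes L)^\infty .
\]
Thus $U\otimes\id_{\ell^2}$ lies within $8r<\eps$ of a unitary conjugate $V_\Theta$ of the $\Theta$-commuting tuple $(\id\otimes L)^\infty$.
\end{proof}

\subsection{The rate of approximation}

The proof of the main result is complete. We close by showing that the same argument improves the quantitative form of the theorem. The only change is to taper the weights in the isometry $J$, a standard device (compare \cite{AMS90}).

\begin{proposition}\label{prop:rate}
For $d\geq2$ and $\delta>0$, Theorem \ref{thm:unique} also holds with
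\[
r=6\sqrt{(d-1)\delta}+\rho(M)+M\delta .
\]
\end{proposition}

\begin{proof}
Put $s=\sqrt{(d-1)\delta}$. We may assume that $s<1$, since $\|U-V\|\leq2$. Let $N=\lceil1/s\rceil\geq2$. It suffices to prove Lemma \ref{lem:embed} with error $6s$. In its proof, replace $J$ by
\[
Jh=\sum_{n\in F}w(n)X_nh\otimes e_n,\qquad w(n)=\Bigl(\frac2N\Bigr)^{d/2}\prod_{k=1}^d\sin\frac{\pi n_k}{N}.
\]
From the identities $\sin\frac{\pi(t+1)}N-\sin\frac{\pi t}N=2\sin\frac\pi{2N}\cos\frac{\pi(2t+1)}{2N}$ and
\[
\sum_{t=0}^{N-1}\sin^2\frac{\pi t}N=\sum_{t=0}^{N-1}\cos^2\frac{\pi(2t+1)}{2N}=\frac N2
\]
we get $\|w\|_2=1$ and $\|w-w\circ\sigma_j\|_2=2\sin\frac\pi{2N}\leq\pi/N$. In particular, $J$ is an isometry. The operator coefficient of $e_{\sigma_jn}$ in \eqref{eq:defect} is now
\[
\bigl(w(n)-w(\sigma_jn)\bigr)T_jX_n+w(\sigma_jn)\bigl(T_jX_n-X_{\sigma_jn}\bigr).
\]
The second term vanishes when $n_j=N-1$, and otherwise \eqref{eq:step} applies to it. Therefore
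\[
\|(V_j\otimes S_j)J-JU_j\|\leq\frac\pi N+2(N-1)s^2\leq(\pi+2)s\leq6s. \qedhere
\]
\end{proof}

\begin{remark}
Let $\eta>\rho(M)$ and $x=\eta+M\delta+(d-1)\sqrt\delta$. The bound for $\|U\otimes\id_{\ell^2}-V_\Theta\|$ provided by \cite[Corollary 4.8]{GS24} is $10\sqrt x$. Using Proposition \ref{prop:rate} in the proof of Theorem \ref{thm:main} gives the bound $48x$. This is the smaller of the two whenever $10\sqrt x$ does not exceed the trivial bound $2$.
\end{remark}

\begin{example}
Let $d=2$ and $q=q_{1,2}=e^{2\pi i\alpha}$, where $\alpha=(\sqrt5-1)/2$. For each Fibonacci number $m$ there is an integer $p$ coprime to $m$ with $|\alpha-p/m|<1/m^2$. Put $\zeta=e^{2\pi ip/m}$. The powers $\zeta^k$, $0\leq k<m$, exhaust the $m$th roots of unity, and $|q^k-\zeta^k|\leq2\pi/m$ for these $k$. The columns of $Q$ are $(1,\bar q)$ and $(q,1)$, so $\rho(2m)\leq3\pi/m$. Given $\delta\in(0,1)$, choose a Fibonacci number $m$ between $\delta^{-1/2}$ and $2\delta^{-1/2}$. Proposition \ref{prop:rate} with $M=2m$ shows that every $\delta$-almost $\Theta$-commuting pair $U$ admits a $\Theta$-commuting pair $V_\Theta$ with
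\[
\|U\otimes\id_{\ell^2}-V_\Theta\|\leq8(6+3\pi+4)\sqrt\delta<160\sqrt\delta .
\]
The estimate of \cite{GS24} is of order $\delta^{1/4}$ in this case.

The exponent $1/2$ cannot be increased. Let $U_1,U_2$ be the $m\times m$ clock and shift matrices with $U_2U_1=\zeta U_1U_2$ and $U_1^m=1$. This pair is $\delta$-almost $\Theta$-commuting for $\delta=2\pi/m^2$. If $(V_1,V_2)$ is a $\Theta$-commuting pair on $\mathbb{C}^m\otimes\ell^2$, then the spectrum of $V_1$ is invariant under multiplication by $q$, and hence is all of $\bT$. Testing on approximate eigenvectors of $V_1$ for the value $e^{\pi i/m}$ gives
\[
\|U_1\otimes\id_{\ell^2}-V_1\|\geq|e^{\pi i/m}-1|\geq\frac2m=\sqrt{2\delta/\pi}.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{AMS90}
J.~Avron, P.~van Mouche and B.~Simon, \emph{On the measure of the spectrum for the almost Mathieu operator}, Comm. Math. Phys. \textbf{132} (1990), 103--118.

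\bibitem{BO08}
N.~P. Brown and N.~Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem{DOT}
M.~De Chiffre, N.~Ozawa and A.~Thom, \emph{Operator algebraic approach to inverse and stability theorems for amenable groups}, arXiv:1706.04544.

\bibitem{GPSS21}
M.~Gerhold, S.~K. Pandey, O.~M. Shalit and B.~Solel, \emph{Dilations of unitary tuples}, J. Lond. Math. Soc. \textbf{104} (2021), 2053--2081.

\bibitem{GS24}
M.~Gerhold and O.~M. Shalit, \emph{Dilation distance and the stability of ergodic commutation relations}, arXiv:2406.05864.

\bibitem{GH}
W.~T. Gowers and O.~Hatami, \emph{Inverse and stability theorems for approximate representations of finite groups}, arXiv:1510.04085.

\bibitem{Her26}
D.~Herrera, \emph{Applications of the projection characterization and symmetry bootstrap for operators that are nearby commuting operators}, arXiv:2609.15057.

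\bibitem{HL15}
J.~Hua and H.~Lin, \emph{Rotation algebras and the Exel trace formula}, Canad. J. Math. \textbf{67} (2015), 404--423.

\bibitem{HW21}
J.~Hua and Q.~Wang, \emph{Stability of rotation relations in C*-algebras}, Canad. J. Math. \textbf{73} (2021), 1171--1203.

\bibitem{Lin95}
H.~Lin, \emph{Almost commuting unitary elements in purely infinite simple C*-algebras}, Math. Ann. \textbf{303} (1995), 599--616.

\bibitem{Lin98}
H.~Lin, \emph{Almost commuting unitaries and classification of purely infinite simple C*-algebras}, J. Funct. Anal. \textbf{155} (1998), 1--24.

\bibitem{Lin24}
H.~Lin, \emph{Almost commuting self-adjoint operators and measurements}, arXiv:2401.04018.

\bibitem{LS26}
A.~Lubotzky and G.~Salomon, \emph{$\bZ^2$ is flexibly stable in the operator norm}, arXiv:2607.17578.

\bibitem{Pel60}
A.~Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

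\bibitem{Sla72}
J.~Slawny, \emph{On factor representations and the C*-algebra of canonical commutation relations}, Comm. Math. Phys. \textbf{24} (1972), 151--170.

\bibitem{Voi83}
D.~Voiculescu, \emph{Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) \textbf{45} (1983), 429--431.

\end{thebibliography}

\end{document}
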